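# A short proof of the symplectic slice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the slice theorem of Ortega and Ratiu, which describes an invariant neighborhood of any orbit of a proper symplectic action. The group need not be compact or connected, and no momentum map is assumed. The construction takes place near one point: the Inverse Function Theorem, applied in a Darboux chart, produces a slice whose tube map is already symplectic. Neither symplectic reduction, nor the Constant Rank Embedding Theorem, nor a Darboux theorem relative to the orbit is needed.

## Contents

1. Introduction
2. The normal form from a chart at one point
3. Explicit tubes for unitary representations

# 1 Introduction

Let a Lie group $G$ act properly on a symplectic manifold $(M,\omega)$, preserving $\omega$. For Hamiltonian actions, Marle [Mar85] and Guillemin and Sternberg [GS84] found a symplectic model for a neighborhood of an orbit $G\cdot m$, refining the Slice Theorem of Palais [Pal61]. Ortega and Ratiu [OR02, Theorem 2.2] extended the model to actions without a momentum map. The extension was also obtained by Benoist [Ben02], as reported in [DP07, §11].

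The usual proof [BL97, OR02, OR04] has three stages. One builds a two-form on the model, by reduction or minimal coupling, and proves that it is symplectic. One then matches the model with $M$ along the orbit. Finally, one applies the equivariant Constant Rank Embedding Theorem, or the relative Darboux theorem behind it. This last stage takes a tube map that is not symplectic and corrects it by a $G$-equivariant flow around the whole, possibly noncompact, orbit. Two more recent methods are related. Meinrenken [Mei21] treats isotropic embeddings with Euler-like vector fields, again through a flow around the whole submanifold. Diez and Rudolph [DR24] use the Inverse Function Theorem on a slice to normalize the momentum map, but they do not normalize the symplectic form.

This note shows that, for a suitable slice, the tube map needs no correction. Near the point $m$ there is always a local momentum map $J$. For any map $\sigma$ into its domain, the pull-back of $\omega$ by $(g,z)\mapsto g\cdot\sigma(z)$ is determined by $\sigma^*\omega$ and $J\circ\sigma$, so it suffices to normalize these two. A coisotropic linear subspace in a Darboux chart of a symplectic cross-section gives the right $\sigma^*\omega$. Using components of $J$ as coordinates along its null directions leaves $\sigma^*\omega$ unchanged and gives the right $J\circ\sigma$. The model form is then a pull-back of $\omega$, so one does not have to check that it is well defined, closed, or nondegenerate.

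The proof is given in Section 2. Its only symplectic ingredient beyond linear algebra is Darboux's theorem at a fixed point of a compact group. That is the special case $G\cdot m=\{m\}$ of the slice theorem, and we prove it too. Section 3 shows that the construction can give the tube explicitly.

Several ingredients are classical. The Darboux argument is that of Moser and Weinstein [Mos65, Wei71]. The cross-section is a local form of [GS84b, Theorem 26.7], and the linear splitting is the Witt–Artin decomposition [BL97, OR04]. Injectivity of the tube map is proved as in the ordinary Slice Theorem [DK00, §2.3–2.4]. The idea of sweeping out coordinates from a Lagrangian or coisotropic section comes from the theory of action-angle variables [Dui80, DD87, FLV18]. What I have not found in the literature is its use to reduce the full slice theorem to the case of a fixed point.

# 2 The normal form from a chart at one point

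Let $\Phi:G\times M\to M$ be a proper left action preserving $\omega$, and fix $m\in M$. The isotropy group $H:=G_m$ is compact; its Lie algebra is $\mathfrak h$. We write $\xi_M$ for the generator of $\xi\in\mathfrak g$, so that $[\xi_M,\eta_M]=-[\xi,\eta]_M$, and put $\mathfrak a\cdot x:=\{\xi_M(x)\mid\xi\in\mathfrak a\}$ for a subspace $\mathfrak a\subset\mathfrak g$. A superscript $\omega$ denotes the symplectic orthogonal. A *ball* in a representation of $H$ is an open ball about the origin for an invariant inner product.

Items (i)–(iii) recall the definitions of [OR02]. Items (iv) and (v) are the two tools of the proof.

**(i) The symplectic normal space.** The quotient
$$V_m:=(\mathfrak g\cdot m)^\omega/\big((\mathfrak g\cdot m)^\omega\cap\mathfrak g\cdot m\big)$$
inherits a symplectic form $\omega_{V_m}$ and a linear symplectic action of $H$. Define $\mathbf J_{V_m}:V_m\to\mathfrak h^*$ by $\langle\mathbf J_{V_m}(v),\zeta\rangle=\frac12\omega_{V_m}(\zeta\cdot v,v)$. The differential of this function at $v$ is $\omega_{V_m}(\zeta\cdot v,\cdot)$.

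**(ii) The Chu map.** Put $\Psi(x)(\xi,\eta):=\omega(x)(\xi_M(x),\eta_M(x))$. The kernel $\mathfrak k\subset\mathfrak g$ of the skew form $\Psi(m)$ is $\mathrm{Ad}_H$-invariant and contains $\mathfrak h$. Fix any $\mathrm{Ad}_H$-invariant splittings
$$\mathfrak k=\mathfrak h\oplus\mathfrak m,\qquad \mathfrak g=\mathfrak h\oplus\mathfrak m\oplus\mathfrak q,$$
and use them to write $\mathfrak g^*=\mathfrak h^*\oplus\mathfrak m^*\oplus\mathfrak q^*$. Since $\mathfrak q$ is a complement to its kernel, $\Psi(m)$ is nondegenerate on $\mathfrak q$.

**(iii) The model.** Let $Z:=\mathfrak m^*\times V_m$, and let $Z_r:=\mathfrak m^*_r\times(V_m)_r$ be the product of the balls of radius $r$. We regard $\omega_{V_m}$ as a two-form on $Z$ through the second projection, and define
$$\nu:Z\to\mathfrak g^*,\qquad \nu(\rho,v):=\rho+\mathbf J_{V_m}(v).$$
The compact group $H$ acts freely on $G\times Z_r$ by $h\cdot(g,z)=(gh^{-1},h\cdot z)$. The quotient is a manifold
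$$Y_r:=G\times_H\big(\mathfrak m_r^*\times(V_m)_r\big),$$
the projection $\pi:G\times Z_r\to Y_r$ is a surjective submersion, and $G$ acts on $Y_r$ by $g'\cdot[g,z]=[g'g,z]$. Consider the two-form $\Theta$ on $G\times Z_r$ given, for $\xi,\eta\in\mathfrak g$ and $a,b\in Z$, by
$$
\begin{aligned}
\Theta(g,z)\big((T_eL_g\,\xi,a),(T_eL_g\,\eta,b)\big):={}&\Psi(m)(\xi,\eta)+\langle\nu(z),[\xi,\eta]\rangle\\
&+\langle T_z\nu\,b,\xi\rangle-\langle T_z\nu\,a,\eta\rangle+\omega_{V_m}(a,b).
\end{aligned}\tag{2.1}
$$
The ***model form*** $\omega_{Y_r}$ is characterized by $\pi^*\omega_{Y_r}=\Theta$. This is exactly the form of [OR02, Proposition 2.1]: in the notation of that paper, $\Theta=l^*(\Omega+\omega_{V_m})$, by its formula (2.7) and diagram (2.9). We do not assume that $\omega_{Y_r}$ exists or is symplectic.

**(iv) Darboux charts at a fixed point.** *Let $H$ act symplectically on $(N,\omega)$ and fix $m\in N$. Then there is an $H$-equivariant symplectic embedding $\kappa$ of a ball of $(T_mN,\omega(m))$ into $N$, with $\kappa(0)=m$ and $T_0\kappa=\mathrm{id}$.*

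Using the exponential map of an $H$-invariant metric, we may take $N$ to be a ball in $T_mN$ with the linear action. Let $\omega_0$ be the constant form $\omega(0)$, and set
$$\omega_t:=\omega_0+t(\omega-\omega_0),\qquad \beta(x):=\int_0^1 s\,(\omega-\omega_0)(sx)(x,\cdot)\,ds.$$
The one-form $\beta$ is the primitive of $\omega-\omega_0$ given by the Poincaré Lemma. It is invariant and $O(|x|^2)$. On a smaller ball all the $\omega_t$, $0\le t\le1$, are nondegenerate, and $\mathbf i_{X_t}\omega_t=-\beta$ defines invariant vector fields $X_t=O(|x|^2)$. On a still smaller ball their flow $\kappa_t$ exists for $0\le t\le 1$. It is equivariant, fixes $0$, and has $T_0\kappa_t=\mathrm{id}$. Since
$$\tfrac{d}{dt}\,\kappa_t^*\omega_t=\kappa_t^*(-\mathbf d\beta+\omega-\omega_0)=0,$$
we can take $\kappa:=\kappa_1$.

**(v) The local momentum map.** Let $B\subset M$ be the image of a small ball of $T_mM$ under the exponential map of an $H$-invariant metric. Then $B$ is open, $H$-invariant, and contractible. We take it so small that $\Psi(x)$ is nondegenerate on $\mathfrak q$ for all $x\in B$. The forms $\mathbf i_{\xi_M}\omega$ are closed, so there is a unique $J:B\to\mathfrak g^*$ whose components $J^\xi:=\langle J,\xi\rangle$ satisfy
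$$\mathbf dJ^\xi=\mathbf i_{\xi_M}\omega,\qquad J^\xi(m)=0.$$
For $h\in H$ and $\xi,\eta\in\mathfrak g$ we have, on $B$,
$$J^\xi\circ\Phi_h=J^{\mathrm{Ad}_{h^{-1}}\xi},\qquad \omega(\xi_M,\eta_M)=\Psi(m)(\xi,\eta)+J^{[\xi,\eta]}.\tag{2.2}$$
Indeed, the two sides of each identity agree at $m$, and they have the same differential because
$$\Phi_h^*\mathbf i_{\xi_M}\omega=\mathbf i_{(\mathrm{Ad}_{h^{-1}}\xi)_M}\omega,\qquad \mathbf d\,\mathbf i_{\eta_M}\mathbf i_{\xi_M}\omega=\mathcal L_{\eta_M}\mathbf i_{\xi_M}\omega=\mathbf i_{[\xi,\eta]_M}\omega.$$
The first identity in (2.2) says that $J$ is $H$-equivariant.

We can now construct the slice.

**Proposition 2.1 (An adapted slice)** *For small $r>0$ there is a smooth $H$-equivariant map $\sigma:Z_r\to B$ such that $\sigma(0)=m$, the derivative $T_0\sigma$ maps $Z$ isomorphically onto a complement of $\mathfrak g\cdot m$ in $T_mM$, and*
$$\sigma^*\omega=\omega_{V_m},\qquad J\circ\sigma=\nu.\tag{2.3}$$

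**Proof.** We arrange the three components of $J\circ\sigma$ in turn.

**The $\mathfrak q^*$-component.** For $x\in B$, the map $\xi\mapsto\xi_M(x)$ sends $\mathfrak q$ isomorphically onto a symplectic subspace of $T_xM$, since $\Psi(x)$ is nondegenerate on $\mathfrak q$. Hence $x\mapsto J(x)|_{\mathfrak q}$ is a submersion, and the kernel $(\mathfrak q\cdot x)^\omega$ of its derivative is symplectic. Its zero set $N$ is therefore an $H$-invariant symplectic submanifold through $m$. Put $E:=T_mN=(\mathfrak q\cdot m)^\omega$, and let $\kappa$ be the map from a ball of $E$ to $N$ provided by (iv).

**A linear slice in $E$.** By the definition of $\mathfrak k$,
$$A:=\mathfrak m\cdot m=\mathfrak k\cdot m=(\mathfrak g\cdot m)^\omega\cap\mathfrak g\cdot m$$
is an isotropic subspace of $E$, of dimension $\dim\mathfrak m$. Choose an $H$-invariant complex structure $I$ on $E$ such that $\omega(\cdot,I\cdot)$ is an inner product. (Write $\omega=(K\cdot,\cdot)$ for any invariant inner product and take $I=K(-K^2)^{-1/2}$.) Let $\perp$ denote orthogonality in $E$ for $\omega(\cdot,I\cdot)$. As $A$ is isotropic, $A\perp IA$. With $V:=(A\oplus IA)^\perp$ we get an $H$-invariant orthogonal splitting $E=A\oplus IA\oplus V$, and
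$$(\mathfrak g\cdot m)^\omega=E\cap A^\omega=(IA)^\perp=A\oplus V.\tag{2.4}$$
This identifies $V$ with $V_m$ as a symplectic representation of $H$. Let
$$W:=A^\perp=IA\oplus V,$$
and let $p:W\to V=V_m$ be the projection. Then $T_mM=\mathfrak q\cdot m\oplus A\oplus W=\mathfrak g\cdot m\oplus W$. Moreover $\omega(W,IA)=0$, so $\omega(m)|_W=p^*\omega_{V_m}$.

**The $\mathfrak m^*$-component.** Near the origin of $W$, define the $H$-equivariant map
$$F(w):=\big(J(\kappa(w))|_{\mathfrak m},\ p(w)\big)\in Z.$$
Then $F(0)=0$. A vector in the kernel of $T_0F$ lies both in $A^\omega$ and in $\ker p=IA$, so it is zero by (2.4). Since $\dim W=\dim Z$, the Inverse Function Theorem shows that $F$ maps a ball of $W$ diffeomorphically onto an open set containing $Z_r$, for small $r$. Put
$$\sigma:=\kappa\circ F^{-1}:Z_r\to N.$$
This map is $H$-equivariant, $\sigma(0)=m$, and $T_0\sigma$ is an isomorphism onto $W$. As $p\circ F^{-1}(\rho,v)=v$, we have $\sigma^*\omega=\omega_{V_m}$. By construction, $J(\sigma(\rho,v))$ has $\mathfrak q^*$-component $0$ and $\mathfrak m^*$-component $\rho$.

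**The $\mathfrak h^*$-component.** This one is now forced. For $\zeta\in\mathfrak h$, the equivariance of $\sigma$ gives
$$\mathbf d(J^\zeta\circ\sigma)=\sigma^*\mathbf i_{\zeta_M}\omega=\mathbf i_{\zeta_Z}\sigma^*\omega=\mathbf i_{\zeta_Z}\omega_{V_m}=\mathbf d\langle\mathbf J_{V_m},\zeta\rangle.$$
Both functions vanish at the origin and $Z_r$ is connected, so they are equal. Hence $J\circ\sigma=\nu$. ∎

The theorem follows by moving this slice with the group.

**Theorem 2.2 (Symplectic Slice Theorem [OR02, Theorem 2.2])** *Suppose that the Lie group $G$ acts properly and symplectically on $(M,\omega)$. Fix $m\in M$ and splittings as in (ii). For all sufficiently small $r>0$, the model form $\omega_{Y_r}$ exists and is a $G$-invariant symplectic form on $Y_r$. Moreover, there are a $G$-invariant open neighborhood $U$ of $m$ and a $G$-equivariant symplectomorphism $\phi:(U,\omega)\to(Y_r,\omega_{Y_r})$ with $\phi(m)=[e,0,0]$.*

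**Proof.** Take $\sigma$ from Proposition 2.1. Since it is $H$-equivariant,
$$\tau:Y_r\to M,\qquad \tau([g,z]):=g\cdot\sigma(z),$$
is well defined, smooth, and $G$-equivariant. With $x:=\sigma(z)$, we have
$$T_{(g,z)}(\tau\circ\pi)(T_eL_g\,\xi,a)=T_x\Phi_g\big(\xi_M(x)+T_z\sigma\,a\big).\tag{2.5}$$

**$\tau$ is an open embedding for small $r$.** Since $T_0\sigma$ is an isomorphism onto a complement of $\mathfrak g\cdot m$, we have $\dim Y_r=\dim M$, and (2.5) is surjective at $(e,0)$. Surjectivity is open in $z$ and independent of $g$. Thus $\tau$ is a local diffeomorphism once $r$ is small.

Suppose that $\tau$ is injective on no $Y_r$. By equivariance, there are then points $[g_n,z_n]\ne[e,z_n']$ with $z_n,z_n'\to0$ and $g_n\cdot\sigma(z_n)=\sigma(z_n')$. By properness, a subsequence of $(g_n)$ converges to some $h$, and $h\cdot m=m$. Along this subsequence both points tend to $[h,0]=[e,0]$. This is impossible, because $\tau$ is injective near $[e,0]$.

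**$\tau$ pulls $\omega$ back to the model form.** By (2.5) and the invariance of $\omega$, the value of $\pi^*\tau^*\omega$ on the vectors $(T_eL_g\,\xi,a)$ and $(T_eL_g\,\eta,b)$ is
$$
\begin{aligned}
&\omega(x)\big(\xi_M(x)+T_z\sigma\,a,\ \eta_M(x)+T_z\sigma\,b\big)\\
&\qquad=\omega(\xi_M,\eta_M)(x)+\mathbf d(J^\xi\circ\sigma)(b)-\mathbf d(J^\eta\circ\sigma)(a)+\sigma^*\omega(a,b).
\end{aligned}
$$
By (2.2) and (2.3), this is the right side of (2.1), term by term. So $\pi^*(\tau^*\omega)=\Theta$, which says that $\omega_{Y_r}$ exists and equals $\tau^*\omega$. It is symplectic and $G$-invariant because $\omega$ is and $\tau$ is an equivariant open embedding. Take $U:=\tau(Y_r)$ and $\phi:=\tau^{-1}$. ∎

**Remark 2.3 (The normal form of the momentum map)** Suppose that $M$ is connected and that the action has a momentum map $\mathbf J:M\to\mathfrak g^*$. Let $\mu:=\mathbf J(m)$, and let $\theta$ be the non-equivariance cocycle, so that $\mathbf J(g\cdot x)=\mathrm{Ad}^*_{g^{-1}}\mathbf J(x)+\theta(g)$. On $B$ we have $\mathbf J=\mu+J$. Hence (2.3) gives the formula of Marle, Guillemin, and Sternberg with no further computation:
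$$\mathbf J\circ\phi^{-1}([g,\rho,v])=\mathrm{Ad}^*_{g^{-1}}\big(\mu+\rho+\mathbf J_{V_m}(v)\big)+\theta(g).\quad ♦$$

# 3 Explicit tubes for unitary representations

The correcting flow in the usual proof makes the tube hard to compute; see [Sch07, RT14] for constructions on cotangent bundles. In Section 2, a flow is used only to obtain the chart $\kappa$. When such a chart is already known, all that remains is to invert $F$.

**Corollary 3.1** *Let a compact Lie group $G$ act unitarily on $\mathbb C^n$, with $\omega(x,y)=\operatorname{Im}\sum_j\bar x_jy_j$, and suppose that $G\cdot m$ is isotropic. Identify $V_m$ with the Hermitian orthogonal complement of $\mathfrak g\cdot m$. Then in Theorem 2.2 one can take*
$$\phi^{-1}([g,\rho,v])=g\cdot(m+u+v),$$
*where $u\in i(\mathfrak g\cdot m)$ is the unique small solution of the quadratic system*
$$\omega(\xi\cdot m,u)+\tfrac12\,\omega\big(\xi\cdot(u+v),u+v\big)=\langle\rho,\xi\rangle,\qquad\xi\in\mathfrak m.\tag{3.1}$$

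**Proof.** Here $\mathfrak q=0$, so $N=B$ and $E=\mathbb C^n$. In Proposition 2.1 we may take $\kappa(w)=m+w$ and $I=i$. We have $J^\xi(m+w)=\omega(\xi\cdot m,w)+\frac12\omega(\xi\cdot w,w)$ and $\omega(\xi\cdot m,v)=0$, so (3.1) is the equation $F(u+v)=(\rho,v)$. ∎

**Remark 3.2** For the circle acting by scalars and $m=(1,0,\dots,0)$, we have $J(x)=\frac12(1-|x|^2)$ and $V_m=\mathbb C^{n-1}$. The corollary gives the familiar coordinates
$$(e^{it},\rho,v)\longmapsto e^{it}\Big(\sqrt{1-2\rho-|v|^2},\ v\Big),$$
in which $\omega=\mathbf dt\wedge\mathbf d\rho+\omega_{V_m}$. ♦
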